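\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\U}{\mathbf U}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\tUiD}{{}^{\mathrm{Dr}}\tUi}
\newcommand{\Sym}{\operatorname{Sym}\nolimits}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\qbinom}[2]{\begin{bmatrix} #1\\#2 \end{bmatrix}}
\newcommand{\TT}{\mathbf T}
\newcommand{\bt}{\mathbf t}
\newcommand{\B}{\mathbf B}
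\newcommand{\X}{\mathbf X}
\newcommand{\bTH}{\boldsymbol\Theta}
\newcommand{\bGa}{\boldsymbol\Gamma}
\newcommand{\K}{\mathbb K}
\newcommand{\I}{\mathbb I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\NO}{\mathsf N}
\newcommand{\ir}{{}_ir}

\begin{document}

\title[Affine $\imath$quantum groups of split twisted type]
{A Drinfeld type presentation of affine $\imath$quantum groups: split twisted types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known Drinfeld type presentations of affine $\imath$quantum groups concern untwisted affine types. We establish one for the split $\imath$quantum group attached to any affine Cartan matrix, the new cases being $A_{2n}^{(2)}$, $A_{2n-1}^{(2)}$, $D_{n+1}^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$. The relations among real root vectors, with arbitrary indices, are obtained from Drinfeld's by a single normal ordering rule. In contrast with the untwisted case, the finite type Serre relations do not suffice in general.
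\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Every affine quantum group $\U$, twisted or not, has a current presentation. It was found by Drinfeld \cite{Dr88} and proved by Beck \cite{Be94} and Damiani \cite{Da12,Da15}. One would like to have the same for the coideal subalgebras in the quantum symmetric pairs of Letzter and Kolb \cite{Let99,Ko14}, and for their universal versions $\tUi$ \cite{LW22}.

Starting from the root vectors of Baseilhac and Kolb \cite{BK20}, Lu and Wang \cite{LW21} gave such a presentation in split ADE type. Zhang \cite{Z22} extended it to all split \emph{untwisted} affine types. He showed that the finite type Serre relations and their degree shifts are the only Serre relations needed, and he gave Serre relations with arbitrary indices outside type $G_2^{(1)}$. The quasi-split untwisted types whose diagram involution fixes the affine node were treated in \cite{LWZ23,LWZ24,LPWZ25}.

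The work closest to ours is that of Lu and Pan \cite{LP26}. Using the $\imath$Hopf algebras of \cite{CLPRW}, they identify the Drinfeld generators of $\tUi$ with those of a Borel subalgebra of the quantum group. They rederive the above presentations from Drinfeld's, and obtain general Serre relations whenever $c_{ij}c_{ji}\le3$. Their setting is untwisted. They point out in their introduction that the method also applies to twisted types, but to our knowledge no presentation has been formulated or proved in any twisted type.

\subsection{Main results}
We remove the untwisted hypothesis from the Drinfeld type presentation of \cite{Z22}. For an arbitrary affine Cartan matrix, Theorem~\ref{thm:main} presents the split $\imath$quantum group $\tUi$ by currents $\B_i(z)$, $\bTH_i(z)$ and central elements $\K_i$, $C$. The $\bTH_i(z)$ commute with each other, and
\[
\B_j(w)\bTH_i(z)=\frac{G_{ij}(Czw)}{G_{ij}(z/w)}\,\bTH_i(z)\B_j(w),
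\]
where $G_{ij}$ are the structure functions of $\U$. The remaining relations are $\NO(f)=0$. Here $f$ runs over Drinfeld's relations among the positive currents of $\U$, and $\NO$ is an explicit normal ordering, in which the contraction of $B_{i,k}$ with $B_{i,l}$ is $v_i^{-2}\K_iC^k\Theta_{i,l-k}$. In twisted types all these relations are quadratic or cubic.

A twisted affine Dynkin diagram has no nontrivial automorphism fixing the affine node. Together with the papers cited above, the theorem therefore covers all quasi-split affine types whose involution fixes that node. The theorem also provides a basis of $\tUi$, from which we deduce that the imaginary root vectors and the $\K_i^{\pm1}$, $C^{\pm1}$ generate a maximal commutative subalgebra (Corollary~\ref{cor:max}).

Two features of the untwisted theory break down (Proposition~\ref{prop:fail}). In type $A_{2n-1}^{(2)}$, the cubic relations cannot be replaced by the shifted finite type Serre relations. Such a replacement is possible both for untwisted $\tUi$ \cite{Z22} and for $\U$ of type $A_{2n-1}^{(2)}$ \cite{Da12}. In type $A_{2n}^{(2)}$, the $B_{i,k}$ and the central elements do not generate $\tUi$. Hence one cannot express all imaginary root vectors through the $B_{i,k}$, as is done in the inductive proofs of \cite{Z22}.

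We now describe the proof and the origin of its ingredients. We realize $\tUi$ on the space $\U^+[\K_i^{\pm1}]$ with a deformed product. This idea is due to Kolb and Yakimov \cite{KY20}. The product formula we use is a form of the $\imath$Hopf product, and its compatibility with braid group actions goes back to \cite{CLPRW}. We include short proofs of both in our normalization. Computing this product on Drinfeld generators is the strategy of \cite{LP26}, and the recursion defining $\NO$ is modelled on the one for $q$-Wick products (cf.\ \cite{EP03}). To treat all types at once, we extract the required part of the coproduct from the orthogonality of the PBW basis. This gives the relations for large indices, and translations give the rest. No rank one presentation is needed, which matters because none was available for $A_2^{(2)}$. Injectivity follows from Damiani's presentation of the positive current subalgebra, by a translation and leading term argument in the spirit of \cite{Da15,LW21}. We claim no novelty for the presentation in untwisted types.

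\subsection{Organization}
Section~\ref{sec:prel} collects the results we rely on. The presentation and its consequences are in Section~\ref{sec:Dr}, where the main theorem is proved up to some verifications. These occupy Section~\ref{sec:star}, on the deformed product and the braid group action, and Section~\ref{sec:rel}, on the current relations.

\section{Preliminaries}\label{sec:prel}

\subsection{Affine Weyl groups}
Let $(c_{ij})_{i,j\in\I}$, $\I=\{0,1,\dots,n\}$, be any Cartan matrix of affine type, and put $\I_0=\I\setminus\{0\}$. As in \cite{Da15}, the node $0$ is the usual affine node, except that in type $A_{2n}^{(2)}$ we take $\alpha_0$ to be the longest simple root. The basic imaginary root $\delta$ then lies in $\alpha_0+\Z\I_0$. Let $d_i$ be the coprime positive integers for which $(\alpha_i,\alpha_j)=d_ic_{ij}$ is symmetric. We call $i\in\I_0$ \emph{special} if the type is $A_{2n}^{(2)}$ and $d_i=1$. For $i,j\in\I_0$ put
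\[
e_i=\begin{cases}1&\text{in untwisted types and in type }A_{2n}^{(2)},\\ d_i&\text{otherwise},\end{cases}
\qquad e_{ij}=\max(e_i,e_j),
\]
and let $\I_\Z=\{(i,k)\mid i\in\I_0,\ k\in e_i\Z\}$. Both $e_i$ and $e_j$ divide $e_{ij}$. The \emph{height} of $\sum_{i\in\I}m_i\alpha_i$ is $\sum_i m_i$. The \emph{charge} is the linear map $\ch:\Z\I\to\Z$ with $\ch(\delta)=0$ and $\ch(\alpha_i)=1$ for $i\in\I_0$.

The extended affine Weyl group is $\widetilde W=\Omega\ltimes W$, with $\Omega$ a group of diagram automorphisms. It contains commuting translations $\omega_i$ $(i\in\I_0)$, which fix $\delta$ and satisfy $\omega_i(\alpha_j)=\alpha_j-\delta_{ij}e_i\delta$ for $j\in\I_0$. The length $\ell$ is additive on the monoid they generate. We put $\rho=\omega_1\cdots\omega_n$.

\subsection{Affine quantum groups}\label{sec:QG}
We work over $\bQ(v)$, and write $v_i=v^{d_i}$, $[m]=(v^m-v^{-m})/(v-v^{-1})$ and $[a,b]_c=ab-cba$. The symbol $\Sym$ means the sum over all permutations of the indicated indices or variables.

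Let $\U=\U^+\U^0\U^-$ be the quantum group generated by $E_i,F_i,K_i^{\pm1}$ $(i\in\I)$, with the conventions of \cite{Lus93}. The weight of a homogeneous element $x$ is $|x|$. Equip $\U^+\otimes\U^+$ with the product $(a\otimes b)(a'\otimes b')=v^{(|b|,|a'|)}aa'\otimes bb'$. Let $r(x)=\sum x_{(1)}\otimes x_{(2)}$ be the coassociative algebra homomorphism with $r(E_i)=E_i\otimes1+1\otimes E_i$. The tensor factors are always taken homogeneous. There is a nondegenerate symmetric form on $\U^+$, for which distinct weight spaces are orthogonal, such that
\[
(1,1)=1,\qquad (E_i,E_i)=(1-v_i^{-2})^{-1},\qquad (x,yz)=\sum(x_{(1)},y)(x_{(2)},z).
\]
The components of $r(x)$ in $\U^+\otimes E_i$ and $E_i\otimes\U^+$ are written $r_i(x)\otimes E_i$ and $E_i\otimes\ir(x)$. The maps $\ir$ and $r_j$ commute, and by \cite[1.2.13, 3.1.6]{Lus93} and coassociativity,
\begin{gather}
r_i(xy)=xr_i(y)+v^{(\alpha_i,|y|)}r_i(x)y,\qquad
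\ir(xy)=\ir(x)y+v^{(\alpha_i,|x|)}x\,\ir(y),\label{eq:Leib}\\
r(r_i(x))=\sum x_{(1)}\otimes r_i(x_{(2)}),\qquad
\sum r_i(x_{(1)})\otimes x_{(2)}=\sum x_{(1)}\otimes\ir(x_{(2)}),\label{eq:coass}\\
[x,F_i]=\frac{r_i(x)K_i-K_i^{-1}\,\ir(x)}{v_i-v_i^{-1}}.\label{eq:xF}
\end{gather}
Let $T_i$ be Lusztig's automorphism $T''_{i,1}$, so that $T_i(E_i)=-F_iK_i$ and $T_i(F_i)=-K_i^{-1}E_i$. For $w\in\widetilde W$, define $T_w$ by a reduced expression.

\begin{lemma}[{\cite[38.1, 38.2.1, 40.1, 40.2]{Lus93}, \cite[Remark 2.3]{Da15}}]\label{lem:Lus}\leavevmode
\begin{enumerate}
\item[(a)] $T_i$ restricts to an isometry from $\ker\ir$ onto $\ker r_i$, and
\[\U^+=\bigoplus_{m\ge0}(\ker\ir)E_i^m=\bigoplus_{m\ge0}(\ker r_i)E_i^m.\]
\item[(b)] If $w\alpha_i>0$, then $T_w(E_i)$ and $T_{w^{-1}}^{-1}(E_i)$ lie in $\U^+$. If $w\alpha_i=\alpha_j$, then $T_w(E_i)=E_j$. The same holds for the $F_i$ and $\U^-$.
\item[(c)] For a reduced word $s_{i_1}\cdots s_{i_l}$, the ordered monomials in the elements $T_{i_1}\cdots T_{i_{a-1}}(F_{i_a})$, $1\le a\le l$, are linearly independent.
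\end{enumerate}
\end{lemma}

\subsection{Drinfeld generators in arbitrary affine type}
Fix $o:\I_0\to\{\pm1\}$ with $o(i)o(j)=-1$ when $c_{ij}<0$. In twisted types other than $A_{2n}^{(2)}$, we also require $o(i)=1$ if $c_{ij}=-2$ for some $j\in\I_0$. Put
\[
x_{i,ke_i}=o(i)^kT_{\omega_i}^{-k}(E_i)\quad(k\in\Z),\qquad
\phi_{i,m}=r_i(x_{i,m})\quad(m\in e_i\N),
\]
and $\phi_{i,m}=0$ for all other $m\in\Z$. Here $x_{i,k}$ has weight $\alpha_i+k\delta$ and lies in $\U^+$ for $k\ge0$. We have $\phi_{i,0}=1$, and by \eqref{eq:xF} the $\phi_{i,m}$ are the elements $\widetilde H^+_{i,m}$ of \cite{Da15}. (The braid operators used there are conjugate to ours under $E_i\mapsto-E_i$, $F_i\mapsto-F_i$. This affects none of the statements below.)

For $i,j\in\I_0$ define power series $G_{ij}(u)=G_{ji}(u)=\sum_{s\ge0}G_{ij,s}u^s$ by
\begin{equation}\label{eq:G}
G_{ij}(u)=\begin{cases}
\dfrac{(1-v^{-4}u)(1+v^2u)}{(1-v^4u)(1+v^{-2}u)}&\text{if $i=j$ is special},\\[3mm]
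\dfrac{1-v_i^{-c_{ij}}u^{e_{ij}}}{1-v_i^{c_{ij}}u^{e_{ij}}}&\text{otherwise},
\end{cases}
\end{equation}
and put $g_{ij}(u)=\sum_{s\ge0}g_{ij,s}u^s=v_i^{-c_{ij}}G_{ij}(u)^{-1}$. Both are series in $u^{e_{ij}}$.

Let $\cF$ be the free algebra on letters $X_{i,k}$, $(i,k)\in\I_\Z$, and let $\cF_+$ be generated by the letters with $k\ge0$. Define an algebra homomorphism
\[
\pi:\cF\to\U,\quad X_{i,k}\mapsto-v_i^{-1}x_{i,k},\qquad\text{and put}\quad \cN=\pi(\cF),\quad\cN_+=\pi(\cF_+).
\]
The \emph{quadratic relators} are the following elements of $\cF$, with all admissible indices.
\begin{enumerate}
\item[(Q1)] If $c_{ij}<0$, or if $i=j$ is not special:
\[[X_{i,k+e_{ij}},X_{j,l}]_{v_i^{c_{ij}}}+[X_{j,l+e_{ij}},X_{i,k}]_{v_i^{c_{ij}}}.\]
\item[(Q2)] If $i$ is special:
\[\Sym_{k,l}\big([X_{i,k+2},X_{i,l}]_{v^2}-v^4[X_{i,k+1},X_{i,l+1}]_{v^{-6}}\big).\]
\end{enumerate}
The \emph{Serre relators} are the following.
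\begin{enumerate}
\item[(S1)] If $i\ne j$, and either $c_{ij}\ge-1$ or the type is untwisted, with $p=1-c_{ij}$:
\[\Sym_{k_1,\dots,k_p}\sum_{s=0}^p(-1)^s\qbinom ps_{v_i}X_{i,k_1}\cdots X_{i,k_s}X_{j,l}X_{i,k_{s+1}}\cdots X_{i,k_p}.\]
\item[(S2)] If $c_{ij}=-2$, in types $A_{2n-1}^{(2)}$, $D_{n+1}^{(2)}$, $E_6^{(2)}$:
\[\Sym_{k_1,k_2}\big[[X_{j,l},X_{i,k_1+1}]_{v^2},X_{i,k_2}\big].\]
\item[(S3)] If $c_{ij}=-3$, in type $D_4^{(3)}$:
\[\Sym_{k_1,k_2}\Big((v^2+1)\big[[X_{j,l},X_{i,k_1+2}]_{v^3},X_{i,k_2}\big]_{v^{-1}}+\big[[X_{j,l},X_{i,k_1+1}]_{v^3},X_{i,k_2+1}\big]_v\Big).\]
\item[(S4)] If $c_{ij}=-2$, in type $A_{2n}^{(2)}$:
\[\Sym_{k_1,k_2}\Big((v^2+v^{-2})\big[[X_{j,l},X_{i,k_1+1}]_{v^2},X_{i,k_2}\big]+v^2\big[[X_{i,k_1+1},X_{i,k_2}]_{v^2},X_{j,l}\big]_{v^{-4}}\Big).\]
\item[(S5)] If $i$ is special:
\[\Sym_{k_1,k_2,k_3}\big[[X_{i,k_1+1},X_{i,k_2}]_{v^2},X_{i,k_3}\big]_{v^4}.\]
\end{enumerate}

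\begin{proposition}[{\cite{Be94,Da12}, \cite[\S\S2--5, Theorem 9.4]{Da15}}]\label{prop:Da}\leavevmode
\begin{enumerate}
\item[(a)] The $\phi_{i,m}$ with $m\in e_i\Z_{>0}$ commute and freely generate a polynomial algebra $\cH\subset\U^+$. Each $T_{\omega_j}$ fixes $\cH$ pointwise.
\item[(b)] For $m\ge0$ and $(j,l)\in\I_\Z$ we have the equivalent identities
\[
\phi_{i,m}x_{j,l}=\sum_{s\ge0}G_{ij,s}\,x_{j,l+s}\phi_{i,m-s},\qquad
v_i^{-c_{ij}}x_{j,l}\phi_{i,m}=\sum_{s\ge0}g_{ij,s}\,\phi_{i,m-s}x_{j,l+s}.
\]
\item[(c)] The ideal $\ker\pi$ is generated by the quadratic and Serre relators.
\item[(d)] $\U=\cN\,\cH\,\U^0\,\cH^-\cN^-$, where $\cN^-$ is generated by the $T_{\omega_i}^k(F_i)$ $(i\in\I_0$, $k\in\Z)$, and $\cH^-\subset\U^-$ is a subalgebra fixed pointwise by all $T_{\omega_j}$.
\end{enumerate}
\end{proposition}

We also need the PBW basis attached to a reduced expression of $\rho$, and Lusztig's formula for the inner products of its elements.

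\begin{proposition}[{\cite[38.2.3, 40.2.4]{Lus93}, \cite[\S3]{BN04}, \cite[Remark 2.3]{Da15}}]\label{prop:PBW}
Let $\U_>$ and $\U_<$ be the spans of the PBW monomials in the real root vectors of positive and of negative charge, respectively. They are subalgebras of $\U^+$. Multiplication $\U_>\otimes\cH\otimes\U_<\to\U^+$ is bijective, and with respect to this factorization
\[
(a_>a_0a_<,\;b_>b_0b_<)=(a_>,b_>)(a_0,b_0)(a_<,b_<).
\]
The $x_{i,k}$ with $k\ge0$ form a basis of the charge one part of $\U_>$, and $(x_{i,k},x_{i,k})=(E_i,E_i)$.
\end{proposition}

\subsection{Universal $\imath$quantum groups of split type}
The Drinfeld double $\tU$ has generators $E_i,F_i,K_i^{\pm1},(K_i')^{\pm1}$. Its relations are those of $\U$ with $K_i^{-1}$ replaced by the independent generator $K'_i$. In particular $[E_i,F_j]=\delta_{ij}(K_i-K_i')/(v_i-v_i^{-1})$. The universal split $\imath$quantum group $\tUi$ is the subalgebra generated by
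\[
B_i=F_i+E_iK_i',\qquad \K_i=-v_i^2K_iK_i',\qquad\K_i^{-1}\qquad(i\in\I).
\]
The $\K_i$ are central. We put $\K_\mu=\prod\K_i^{m_i}$ for $\mu=\sum m_i\alpha_i$, and
\[
C=\K_\delta,\qquad R=\bQ(v)[\K_i^{\pm1}\mid i\in\I]=\bQ(v)[C^{\pm1},\K_i^{\pm1}\mid i\in\I_0].
\]
If a set of monomials $E_{i_1}\cdots E_{i_p}$ is a basis of $\U^+$, then the corresponding monomials $B_{i_1}\cdots B_{i_p}$ form an $R$-basis of $\tUi$; see \cite[\S6]{Ko14} and \cite{LW22}.

The next two propositions are versions of results of \cite{KY20,CLPRW}. They are proved in Section~\ref{sec:star}.

\begin{proposition}\label{prop:star}
There is an $R$-linear bijection $\psi:R\otimes\U^+\to\tUi$ with $\psi(1)=1$ and $\psi(E_i)=-v_iB_i$, such that $\psi(a)\psi(b)=\psi(a*b)$, where for homogeneous $a,b\in\U^+$
\begin{equation}\label{eq:star}
a*b=\sum v^{\epsilon(|a_{(1)}|,\,|a|+|b|)}\,\K_{|a_{(1)}|}\,(a_{(1)},b_{(2)})\;a_{(2)}b_{(1)},
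\qquad\epsilon(\mu,\lambda)=\tfrac32(\mu,\mu)-(\mu,\lambda).
\end{equation}
\end{proposition}

Thus $a*b-ab$ is an $R$-linear combination of elements of smaller height than $ab$. With $\kappa_i=v_i^2/(v_i-v_i^{-1})$, two special cases of \eqref{eq:star} are
\begin{equation}\label{eq:starE}
E_i*b=E_ib+\kappa_i\K_iv^{-(\alpha_i,|b|)}r_i(b),\qquad
b*E_i=bE_i+\kappa_i\K_iv^{-(\alpha_i,|b|)}\,\ir(b).
\end{equation}

\begin{proposition}\label{prop:braid}
For $i\in\I$ there is an automorphism $\TT_i$ of $\tUi$ with
\[
\TT_i(\K_\mu)=\K_{s_i\mu},\qquad\TT_i(B_i)=\K_i^{-1}B_i,\qquad\TT_i(B_j)=-v_j^{-1}\psi(T_iE_j)\quad(j\ne i).
\]
The $\TT_i$ satisfy the braid relations, so together with $\Omega$ they define $\TT_w$ for $w\in\widetilde W$. If $x$ and $T_w(x)$ both lie in $\U^+$, then $\TT_w\psi(x)=\psi(T_wx)$.
\end{proposition}

For $c_{ij}\ge-3$, expanding $\psi(T_iE_j)$ by \eqref{eq:starE} returns the formulas recalled in \cite[\S2.3]{Z22}. For braid group actions on $\imath$quantum groups of Kac--Moody type in general, see \cite{Z23}.

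\section{A Drinfeld type presentation in all split affine types}\label{sec:Dr}

\subsection{Root vectors and normal ordering}
For $i\in\I_0$ and $k,m\in\Z$, define elements of $\tUi$ by
\begin{equation}\label{eq:rootv}
B_{i,ke_i}=o(i)^k\TT_{\omega_i}^{-k}(B_i),\qquad\Theta_{i,m}=\frac{\psi(\phi_{i,m})}{v_i-v_i^{-1}}.
\end{equation}
In particular
\begin{equation}\label{eq:conv}
\Theta_{i,0}=(v_i-v_i^{-1})^{-1},\qquad\Theta_{i,m}=0\quad\text{if }m\notin e_i\N.
\end{equation}
By Proposition~\ref{prop:braid}, the $\TT_{\omega_j}$ commute, $\TT_{\omega_j}$ fixes $B_i$ for $i\in\I_0\setminus\{j\}$, and
\begin{equation}\label{eq:Bpsi}
B_{i,k}=-v_i^{-1}\psi(x_{i,k})\qquad(k\ge0).
\end{equation}
Using also Proposition~\ref{prop:Da}(a), we see that the automorphism $\bt=\TT_\rho^{-1}$ acts by
\begin{equation}\label{eq:shift}
\bt(B_{i,k})=o(i)B_{i,k+e_i},\quad\bt(\Theta_{i,m})=\Theta_{i,m},\quad\bt(\K_i)=\K_iC^{e_i},\quad\bt(C)=C.
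\end{equation}

Now let $A$ be any $R$-algebra with elements $B_{i,k}$, $(i,k)\in\I_\Z$, and elements $\Theta_{i,m}$ obeying \eqref{eq:conv}. With all sums taken over $e_i\Z$, put
\begin{gather*}
\X_i(z)=\sum_kX_{i,k}z^k,\qquad\B_i(z)=\sum_kB_{i,k}z^k,\qquad\bTH_i(z)=(v_i-v_i^{-1})\sum_m\Theta_{i,m}z^m,\\
\bGa_i(z,w)=v_i^{-2}\K_i\sum_{k,l}C^k\Theta_{i,l-k}\,z^kw^l.
\end{gather*}

\begin{definition}\label{def:NO}
The normal ordering is the linear map $\NO:\cF\to A$ defined by $\NO(1)=1$ and the following recursion. For a word $f=X_{j_1,l_1}\cdots X_{j_p,l_p}$,
\begin{equation}\label{eq:NO}
\NO(X_{i,k}f)=B_{i,k}\NO(f)-v_i^{-2}\K_iC^k\sum_{c:\,j_c=i}\ \sum_{\mathbf s\in\N^{c-1}}\Big(\prod_{a<c}g_{ij_a,s_a}\Big)\Theta_{i,\,l_c-k-|\mathbf s|}\,\NO(f_{c,\mathbf s}).
\end{equation}
Here $|\mathbf s|=\sum s_a$, and $f_{c,\mathbf s}$ is obtained from $f$ by deleting the $c$-th letter and replacing $l_a$ with $l_a+s_a$ for all $a<c$.
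\end{definition}

The sum is finite by \eqref{eq:conv}, and only admissible indices occur with nonzero coefficients. In twisted types the relators have length two or three, and for these lengths \eqref{eq:NO} reads
\begin{align}
\NO\big(\X_i(z)\X_j(w)\big)&=\B_i(z)\B_j(w)-\delta_{ij}\bGa_i(z,w),\label{eq:NO2}\\
\NO\big(\X_a(z_1)\X_b(z_2)\X_c(z_3)\big)&=\B_a(z_1)\B_b(z_2)\B_c(z_3)-\delta_{ab}\bGa_a(z_1,z_2)\B_c(z_3)\label{eq:NO3}\\
&\quad-\delta_{bc}\B_a(z_1)\bGa_b(z_2,z_3)-\delta_{ac}\,g_{ab}(z_3/z_2)\bGa_a(z_1,z_3)\B_b(z_2).\notag
\end{align}

\subsection{The presentation}
Put $P_i(z,w)=(v^4z-w)(z+v^2w)$ if $i$ is special, and $P_i(z,w)=v_i^2z^{e_i}-w^{e_i}$ otherwise.

\begin{definition}\label{def:Dr}
Let $\tUiD$ be the $R$-algebra with generators $B_{i,k}$ and $\Theta_{i,m}$, for $i\in\I_0$, $k\in e_i\Z$, $m\in e_i\Z_{>0}$, and the following relations, for $i,j\in\I_0$:
\begin{align}
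&\bTH_i(z)\bTH_j(w)=\bTH_j(w)\bTH_i(z),\label{R1}\\
&\B_j(w)\bTH_i(z)=\frac{G_{ij}(Czw)}{G_{ij}(z/w)}\,\bTH_i(z)\B_j(w),\label{R2}\\
&(v_i^{c_{ij}}z^{e_{ij}}-w^{e_{ij}})\B_i(z)\B_j(w)+(v_i^{c_{ij}}w^{e_{ij}}-z^{e_{ij}})\B_j(w)\B_i(z)=0\quad\text{if }c_{ij}<0,\label{R3}\\
&\Sym_{z,w}P_i(z,w)\big(\B_i(z)\B_i(w)-\bGa_i(z,w)\big)=0,\label{R4}\\
&\NO(f)=0\quad\text{for every Serre relator $f$ in {\rm(S1)--(S5)}}.\label{R5}
\end{align}
The fraction in \eqref{R2} is expanded in nonnegative powers of $z$.
\end{definition}

Every coefficient of these relations is a finite sum. By \eqref{eq:NO2}, the relations \eqref{R3}--\eqref{R4} say exactly that $\NO(f)=0$ for every quadratic relator $f$.

\begin{theorem}\label{thm:main}
Let $(c_{ij})_{i,j\in\I}$ be any Cartan matrix of affine type.
\begin{enumerate}
\item There is an $R$-algebra isomorphism $\Phi:\tUiD\to\tUi$ which sends $B_{i,k}$ and $\Theta_{i,m}$ to the elements \eqref{eq:rootv}.
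\item The map $\NO:\cF\to\tUi$ vanishes on $\ker\pi$, and so induces a linear map $\NO:\cN\to\tUi$. The products $\NO(y)\theta$, with $y$ in a basis of $\cN$ and $\theta$ a monomial in the commuting elements $\Theta_{i,m}$ $(m\in e_i\Z_{>0})$, form an $R$-basis of $\tUi$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: $\Phi$ is well defined.}
The relations \eqref{R1}--\eqref{R2} are verified in $\tUi$ in Proposition~\ref{prop:Theta}. In Proposition~\ref{prop:Wick} we show that
\begin{equation}\label{eq:Wick}
\NO(f)=\psi(\pi(f))\qquad\text{for all }f\in\cF_+.
\end{equation}
Neither proof uses the present theorem. Let $t$ be the automorphism $X_{i,k}\mapsto o(i)X_{i,k+e_i}$ of $\cF$. Then $\pi t=T_\rho^{-1}\pi$. Induction on length, using \eqref{eq:shift} and \eqref{eq:NO}, gives $\NO t=\bt\NO$. Any $f\in\cF$ has $t^Nf\in\cF_+$ for large $N$, and therefore
\begin{equation}\label{eq:stable}
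\bt^N\NO(f)=\psi\big(T_\rho^{-N}\pi(f)\big)\qquad(N\gg0).
\end{equation}
Hence $\NO$ vanishes on $\ker\pi$. In particular \eqref{R3}--\eqref{R5} hold in $\tUi$.

\emph{Step 2: $\Phi$ is surjective.}
The image of $\Phi$ is stable under $\bt^{\pm1}$ and contains $R$ and the $B_i$ with $i\in\I_0$. We must show that it contains $B_0$. It contains $\psi(\cN_+)$ by \eqref{eq:Wick}. By Lemma~\ref{lem:H} it then contains $\psi(\cH\cN_+)$, and $\cH\cN_+=\cN_+\cH$ by Proposition~\ref{prop:Da}(b).

Let $y=T_\rho^{-N}T_0(E_0)$ with $N$ large. Proposition~\ref{prop:Da}(d) and Lemma~\ref{lem:Lus}(b) show that $y\in\cN_+\cH\,\U^0\U^-$. Since $\rho^{-N}(\alpha_0)<0$, we may write $\rho^N=s_0w$ with $\ell(w)=\ell(\rho^N)-1$. Then $y=T_w^{-1}(E_0)$, which lies in $\U^+$ by Lemma~\ref{lem:Lus}(b). The triangular decomposition of $\U$ now forces $y\in\cN_+\cH$. So the image of $\Phi$ contains $\bt^{-N}\psi(y)$, and by Proposition~\ref{prop:braid}
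\[
\bt^{-N}\psi(y)=\TT_0\TT_w\psi(y)=\TT_0\psi(E_0)=-v_0\K_0^{-1}B_0.
\]

\emph{Step 3: a spanning set of $\tUiD$.}
Choose a set $\mathcal B$ of words which $\pi$ maps bijectively onto a basis of $\cN$. Let $D_p\subset\tUiD$ be the $R$-span of the products of generators having at most $p$ factors of the form $B_{i,k}$. For $f\in\cF$, let $f(B)$ be the result of substituting $B_{i,k}$ for $X_{i,k}$. By \eqref{eq:NO},
\begin{equation}\label{eq:lead}
\NO(f)\equiv f(B)\pmod{D_{p-1}}\qquad\text{if $f$ is homogeneous of length $p$}.
\end{equation}
So $f(B)\in D_{p-1}$ for each relator $f$ of length $p$. By Proposition~\ref{prop:Da}(c), the same holds for each $f\in\ker\pi$ of length $p$. The fraction in \eqref{R2} is invertible, so \eqref{R2} lets us move all $\Theta_{i,m}$ to the right without changing the number of factors $B_{j,l}$. By induction on $p$, the $R$-module $D_p$ is spanned by the $\NO(f)\theta$, where $f\in\mathcal B$ has length at most $p$ and $\theta$ is a monomial in the $\Theta_{i,m}$.

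\emph{Step 4: linear independence in $\tUi$.}
Suppose that a finite sum $\sum c_{f,\theta}\,\NO(f)\theta$, with $f\in\mathcal B$ and $c_{f,\theta}\in R$ not all zero, vanishes in $\tUi$. Apply $\psi^{-1}\bt^N$ with $N$ large. By \eqref{eq:stable} and Proposition~\ref{prop:star}, the element $\NO(f)\theta$ becomes a nonzero scalar multiple of $T_\rho^{-N}(\pi f)\,\phi_\theta$, plus terms of smaller height. Here $\phi_\theta$ is the monomial in the $\phi_{i,m}$ corresponding to $\theta$. The finitely many elements $T_\rho^{-N}(\pi f)$ are linearly independent and lie in $\cN_+\subset\U_>$. By Propositions~\ref{prop:Da}(a) and~\ref{prop:PBW}, the products $T_\rho^{-N}(\pi f)\,\phi_\theta$ are linearly independent. Taking the terms of greatest height among those with $c_{f,\theta}\ne0$ gives a contradiction.

Thus $\Phi$ maps a spanning set to a linearly independent set, so it is injective. Together with Step~2, this proves both assertions.
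\end{proof}

\begin{remark}
In untwisted types, \eqref{R1}--\eqref{R4} are the corresponding relations of \cite[\S3.2]{Z22}. There \eqref{R4} determines the $\Theta_{i,m}$ from the $B_{i,k}$, so our generators agree with those of \cite{LW21,Z22}. In all types, specializing $\K_i$ to $-v_i^2\varsigma_i$ $(i\in\I)$ gives a presentation of the $\imath$quantum group with parameters $\varsigma_i\in\bQ(v)^\times$.
\end{remark}

\begin{remark}
We record one component of \eqref{R5} for each of (S2), (S3) and (S5), computed from \eqref{eq:NO3}. For (S2) with $(k_1,k_2)=(0,-1)$, we have $g_{ij}(u)=v^2+(v^4-1)u^2+\cdots$, and the relation is
\begin{equation}\label{eq:ex}
\big[[B_{j,l},B_{i,1}]_{v^2},B_{i,-1}\big]+\big[[B_{j,l},B_{i,0}]_{v^2},B_{i,0}\big]=-[2]\,\K_i\big(B_{j,l}+C^{-1}B_{j,l+2}\big).
\end{equation}
For (S3) and (S5), with all $k_a=0$, the relations are respectively
\begin{gather*}
(v^2+1)\big[[B_{j,l},B_{i,2}]_{v^3},B_{i,0}\big]_{v^{-1}}+\big[[B_{j,l},B_{i,1}]_{v^3},B_{i,1}\big]_v=-v[3]\,\K_iCB_{j,l},\\
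\big[[B_{i,1},B_{i,0}]_{v^2},B_{i,0}\big]_{v^4}=-\K_i\big([\Theta_{i,1},B_{i,0}]_{v^4}+v^2[4]B_{i,1}\big).
\end{gather*}
\end{remark}

\subsection{Consequences}
Centralizers in the $q$-Onsager algebra are studied in \cite{Zhu26}. The following statement holds in every split affine type.

\begin{corollary}\label{cor:max}
The $\Theta_{i,m}$ $(m\in e_i\Z_{>0})$ freely generate a polynomial algebra over $R$, and this algebra is its own centralizer in $\tUi$.
\end{corollary}

\begin{proof}
The first claim is contained in Theorem~\ref{thm:main}(2). Define $H_{i,m}$, $h_{i,m}$ and $b_{ij,m}$ as the coefficients of $z^m$ in the logarithms of $\bTH_i(z)$, $\sum_m\phi_{i,m}z^m$ and $G_{ij}(z)$, each divided by $v_i-v_i^{-1}$. Then \eqref{R2} and Proposition~\ref{prop:Da}(b) become
\[
[H_{i,m},B_{j,l}]=b_{ij,m}(B_{j,l+m}-C^mB_{j,l-m}),\qquad[h_{i,m},x_{j,l}]=b_{ij,m}\,x_{j,l+m}.
\]
Let $u$ commute with all $\Theta_{i,m}$. Write $u=\sum_a\NO(y_a)\theta_a$, where $y_a\in\cN$ and the $\theta_a$ are distinct monomials in the $\K_i^{\pm1}$ $(i\in\I)$ and the $\Theta_{i,m}$. Let $p$ be the largest charge occurring in the $y_a$, and suppose that $p>0$. Among the nonzero homogeneous components of charge $p$ of all the $y_a$, choose one, $y$, whose weight lies in $\Z\I_0+k\delta$ with $k$ maximal. Say $y$ is a component of $y_a$. By \eqref{eq:lead}, the component of $[H_{i,m},u]$ in $\NO(\cN_{|y|+m\delta})\theta_a$ is $\NO([h_{i,m},y])\theta_a$. Hence $y$ commutes with all $h_{i,m}$.

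Fix $m>0$. We have $b_{ij,m}=0$ unless $e_i$ and $e_j$ divide $m$. On the nodes $i$ with $e_i\mid m$, the matrix $(b_{ij,m})$ is invertible. Indeed, at $v=1$ it equals $(c_{ij})$, except that $b_{ii,m}=6$ for $i$ special and $m$ odd, so $(d_ib_{ij,m})$ specializes to a positive definite matrix. For $e_j\mid m$, the derivation $\partial_{j,m}:X_{i,l}\mapsto\delta_{ij}X_{i,l+m}$ of $\cF$ therefore descends to a linear combination of the $\operatorname{ad}h_{i,m}$ on $\cN$, and it kills $y$.

Choose $j\in\I_0$ such that $\alpha_j$ has coefficient $q>0$ in $|y|-k\delta$. On the span of the words with exactly $q$ letters $X_{j,\bullet}$, let $\xi_c$ raise the index of the $c$-th such letter by $e_j$. The $\xi_c$ commute and $\partial_{j,se_j}=\xi_1^s+\dots+\xi_q^s$. By Newton's identities, $\xi_1\cdots\xi_q$ is a polynomial without constant term in the $\partial_{j,se_j}$, so it kills $y$. But it induces the injective map $\pm T_{\omega_j}^{-1}$. This contradiction shows that $p=0$.
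\end{proof}

By the \emph{shifted finite type Serre relations} we mean the equal-index relations of \cite[Definition 3.1]{Z22}. For $c_{ab}=0,-1,-2$, they equate $\sum_s(-1)^s\left[\begin{smallmatrix}1-c_{ab}\\ s\end{smallmatrix}\right]_{v_a}B_{a,k}^{1-c_{ab}-s}B_{b,l}B_{a,k}^s$ with
\[
0,\qquad-v_a^{-1}\K_aC^kB_{b,l},\qquad-v_a^{-1}(v_a+v_a^{-1})^2\K_aC^k[B_{a,k},B_{b,l}],
\]
respectively.

\begin{proposition}\label{prop:fail}\leavevmode
\begin{enumerate}
\item In type $A_{2n-1}^{(2)}$, the relations \eqref{R1}--\eqref{R4} and the shifted finite type Serre relations do not imply \eqref{R5}.
\item In type $A_{2n}^{(2)}$, with $i$ the special node, $\Theta_{i,1}$ does not lie in the $R$-subalgebra generated by all the $B_{j,k}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct solutions of the relations in $\bQ(v)$, with $C$ and all $\K_a$ equal to $1$. Then \eqref{R1} is automatic. Let $a$ be a node which is not special. Writing $\beta_k=B_{a,ke_a}$ and $\vartheta_m=\Theta_{a,me_a}$, the relation \eqref{R4} becomes
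\[
(1-v_a^2)(\beta_{k+1}\beta_l+\beta_{l+1}\beta_k)=v_a^{-2}(\vartheta_{l-k-1}+\vartheta_{k-l-1})-\vartheta_{l-k+1}-\vartheta_{k-l+1}.
\]
Suppose that $\beta_{k+2}=\beta_k$ for all $k$. Then both sides depend only on $m=|k-l|$, and the equations can be solved recursively for $\vartheta_{m+1}$, $m\ge0$.

(1) Let $j$ be the unique long node of $\I_0$. Then $e_j=2$, and $c_{aj}\in\{0,-2\}$ for $a\ne j$. Put $B_{j,l}=1$ for all $l\in2\Z$ and $B_{a,k}=0$ for $a\ne j$, and solve \eqref{R4} as above. The relation \eqref{R2} holds because $G_{aj}$ is a series in $u^2$ and $w^2\B_j(w)=\B_j(w)$. Each term of \eqref{R3}, and of the shifted finite type Serre relations, has a factor $B_{a,k}$ with $a\ne j$. So these relations hold as well. However, \eqref{eq:ex} reads $0=-2[2]$.

(2) Put all $B_{j,k}$ equal to $0$. Then \eqref{R2}, \eqref{R3} and \eqref{R5} hold, by \eqref{eq:NO2}--\eqref{eq:NO3}. At the nodes other than $i$, solve \eqref{R4} as above. At the node $i$, it says that $\gamma(m)+\gamma(-m)=0$ for all $m\ge0$, where
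\[
\gamma(m)=\Theta_{i,m-2}-(v^4-v^{-2})\Theta_{i,m}-v^2\Theta_{i,m+2}.
\]
These equations determine $\Theta_{i,m+2}$ recursively and leave $\Theta_{i,1}$ free. By Theorem~\ref{thm:main} we obtain characters of $\tUi$ which agree on $R$ and on all $B_{j,k}$ but differ on $\Theta_{i,1}$.
\end{proof}

\section{Verification of the product formula and the braid group action}\label{sec:star}

\subsection{Proof of Proposition~\ref{prop:star}}
Put $\widetilde E_i=-v_iE_iK_i'$ and $\widetilde F_i=-v_iF_i$ in $\tU$, so that $-v_iB_i=\widetilde E_i+\widetilde F_i$. We have
\begin{equation}\label{eq:boson}
\widetilde F_i\widetilde E_j=v^{-(\alpha_i,\alpha_j)}\widetilde E_j\widetilde F_i+\delta_{ij}\frac{\K_i+v_i^2(K_i')^2}{v_i-v_i^{-1}}.
\end{equation}
A monomial of weight $\mu$ in the $\widetilde E_i$ equals the same monomial in the $E_i$, times $K'_\mu$, times a nonzero scalar depending only on $\mu$. So $E_i\mapsto\widetilde E_i$ defines an embedding of $\U^+$, whose image we call $\widetilde{\mathbf E}$. In the left module $\tU/\sum_i\tU F_i$, consider
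\[
M_0=\bigoplus_{\nu\in\N\I}R\,\widetilde{\mathbf E}\,K'_{2\nu},\qquad M_1=\bigoplus_{0\ne\nu\in\N\I}R\,\widetilde{\mathbf E}\,K'_{2\nu}.
\]
The sums are direct by the triangular decomposition, and both are $\tUi$-submodules by \eqref{eq:boson}. Identify $M_0/M_1$ with $R\otimes\U^+$. By \eqref{eq:boson} and \eqref{eq:Leib}, the element $-v_iB_i$ acts on it by
\[
L_i(b)=E_ib+\kappa_i\K_iv^{-(\alpha_i,|b|)}r_i(b).
\]
The map $u\mapsto u\cdot1$ sends a monomial in the $-v_iB_i$ to the same monomial in the $E_i$, plus terms of smaller height. It is therefore bijective, and we let $\psi$ be its inverse.

Define $*$ by \eqref{eq:star}. We must show that $\psi(a)\cdot b=a*b$. This is clear for $a=1$. We have $\psi(L_ia)=-v_iB_i\psi(a)$, and $L_ia-E_ia$ has smaller height than $E_ia$. By induction on height it is thus enough to prove
\begin{equation}\label{eq:assoc}
L_i(a)*b=L_i(a*b).
\end{equation}
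Put $\lambda=|a|+|b|$ and $\mu=|a_{(1)}|$, and abbreviate \eqref{eq:star} as $a*b=\sum\gamma\,a_{(2)}b_{(1)}$. We use
\begin{gather*}
r(E_ia)=\sum v^{(\alpha_i,\mu)}a_{(1)}\otimes E_ia_{(2)}+\sum E_ia_{(1)}\otimes a_{(2)},\\
(E_ia_{(1)},b_{(2)})=v_i^{-1}\kappa_i\,(a_{(1)},\ir(b_{(2)})),\\
\epsilon(\mu,\lambda\pm\alpha_i)=\epsilon(\mu,\lambda)\mp(\alpha_i,\mu),\qquad
\epsilon(\mu+\alpha_i,\lambda+\alpha_i)=\epsilon(\mu,\lambda)+d_i-(\alpha_i,\lambda-2\mu).
\end{gather*}
Together with \eqref{eq:coass}, these give
\begin{align*}
(E_ia)*b&=\sum\gamma\,E_ia_{(2)}b_{(1)}+\kappa_i\K_i\sum\gamma\,v^{-(\alpha_i,\lambda-2\mu)}a_{(2)}r_i(b_{(1)}),\\
\kappa_i\K_iv^{-(\alpha_i,|a|)}\,r_i(a)*b&=\kappa_i\K_i\sum\gamma\,v^{-(\alpha_i,|a|-\mu)}r_i(a_{(2)})b_{(1)}.
\end{align*}
The element $a_{(2)}b_{(1)}$ has weight $\lambda-2\mu$, and $b_{(1)}$ has weight $|b|-\mu$. By \eqref{eq:Leib}, the two right-hand sides add up to $\sum\gamma\,L_i(a_{(2)}b_{(1)})$. This proves \eqref{eq:assoc}.\qed

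\subsection{Simple reflections}
By Lemma~\ref{lem:Lus}(a) and induction on height, $R\otimes\U^+$ is the direct sum of the spaces $(R\otimes\ker\ir)*E_i^{*m}$, $m\ge0$, and likewise with $\ker r_i$. Hence the formula
\[
\TT_i(\K_\mu\,x*E_i^{*m})=\K_{s_i\mu}\K_i^{-m}\,T_i(x)*E_i^{*m}\qquad(x\in\ker\ir)
\]
defines a linear bijection of $R\otimes\U^+$.

\begin{lemma}\label{lem:Ti}
The map $\TT_i$ is an automorphism for the product $*$.
\end{lemma}

\begin{proof}
By construction, $\TT_i(E_i)=\K_i^{-1}E_i$ and $\TT_i(u*E_i)=\TT_i(u)*\TT_i(E_i)$ for all $u$. The $E_j$ generate the algebra over $R$. So it suffices to show that
\[
\TT_i(E_j*x)=\TT_i(E_j)*y\qquad\text{for $j\in\I$, homogeneous $x\in\ker\ir$, and $y=T_i(x)$}.
\]
Put $h=(\alpha_i,|x|)=-(\alpha_i,|y|)$, and recall that $r_i(y)=0$.

(1) Let $j=i$. Both $r_i(x)$ and $x^\sharp=E_ix-v^{-h}xE_i$ lie in $\ker\ir$. Applying \eqref{eq:xF} to $y$ gives
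\[
T_i(x^\sharp)=v^{-h}[y,F_i]K_i=-\kappa_i\,\ir(y).
\]
Applying $T_i$ to the identity \eqref{eq:xF} for $x$, and multiplying by $K_i$ on the right, gives
\begin{equation}\label{eq:Tri}
\kappa_iT_i(r_i(x))=v^hE_iy-yE_i.
\end{equation}
By \eqref{eq:starE} we have $E_i*x=v^{-h}x*E_i+x^\sharp+\kappa_i\K_iv^{-h}r_i(x)$. Therefore
\begin{align*}
\TT_i(E_i*x)&=v^{-h}\K_i^{-1}\big(yE_i+\kappa_i\K_iv^h\,\ir(y)\big)-\kappa_i\,\ir(y)+\K_i^{-1}(E_iy-v^{-h}yE_i)\\
&=\K_i^{-1}E_iy=\TT_i(E_i)*y.
\end{align*}

(2) Let $j\ne i$, and put $a=T_i(E_j)=\TT_i(E_j)$. By \eqref{eq:coass}, both $r(a)$ and $r(y)$ lie in $\U^+\otimes\ker r_i$. In a nonzero term of \eqref{eq:star} for $a*y$, one of the weights $|a_{(1)}|=|y_{(2)}|$ and $|a_{(2)}|$ is a multiple of $\alpha_i$. That weight must be zero, since $r_i(E_i^m)\ne0$ for $m>0$. As $\epsilon$ is $W$-invariant, there is one integer $\epsilon_0$ with
\begin{align*}
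E_j*x&=E_jx+v^{\epsilon_0}\K_j\,x',&x'&=\textstyle\sum(E_j,x_{(2)})x_{(1)},\\
a*y&=ay+v^{\epsilon_0}\K_{s_i\alpha_j}\,y',&y'&=\textstyle\sum(a,y_{(2)})y_{(1)}.
\end{align*}
The elements $E_jx$ and $x'=(E_j,E_j)r_j(x)$ lie in $\ker\ir$. So it remains to show that $T_i(x')=y'$. We pair both sides with $u\in\U^+=\ker r_i\oplus\U^+E_i$, noting that $(y',u)=(y,ua)$. If $u=T_i(u')$ with $u'\in\ker\ir$, then by Lemma~\ref{lem:Lus}(a)
\[
(y,ua)=(x,u'E_j)=(x',u')=(T_ix',u).
\]
Now let $u\in\U^+E_i$. By \eqref{eq:Tri} with $E_j$ in place of $x$, the element $E_ia$ is a multiple of $aE_i$, so $ua\in\U^+E_i$. Since $\U^+E_i$ is orthogonal to $\ker r_i$, both pairings vanish.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:braid}}
The following lemma is known; see \cite[\S3]{Ki17}.

\begin{lemma}\label{lem:inter}
Let $w=s_{i_1}\cdots s_{i_l}$ be reduced, with $i=i_l$. If $x$ and $T_w(x)$ lie in $\U^+$, then $x\in\ker\ir$.
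\end{lemma}

\begin{proof}
Put $f_a=T_{i_1}\cdots T_{i_a}(E_{i_a})=-T_{i_1}\cdots T_{i_{a-1}}(F_{i_a}K_{i_a})$. By Lemma~\ref{lem:Lus}(c) and the triangular decomposition, the monomials $f_1^{m_1}\cdots f_l^{m_l}$ are linearly independent over $\U^+$ acting on the left. By Lemma~\ref{lem:Lus}(a) and induction on $a$,
\[
T_{i_1}\cdots T_{i_a}(\U^+)\subset\sum\U^+f_1^{m_1}\cdots f_a^{m_a}.
\]
Write $x=\sum_mx_mE_i^m$ with $x_m\in\ker\ir$. Then $T_w(x)=\sum_mT_w(x_m)f_l^m$, where $T_w(x_m)$ lies in $T_{i_1}\cdots T_{i_{l-1}}(\U^+)$. So $T_w(x)\in\U^+$ forces $x_m=0$ for all $m>0$.
\end{proof}

Transport $\TT_i$ to $\tUi$ by $\psi$. It takes the stated values on the generators, and $\TT_i\psi(x)=\psi(T_ix)$ for $x\in\ker\ir$. Lemma~\ref{lem:inter} and induction on $l$ give
\begin{equation}\label{eq:word}
\TT_{i_1}\cdots\TT_{i_l}\psi(x)=\psi(T_wx)\qquad\text{if }x,\ T_w(x)\in\U^+,
\end{equation}
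for every reduced word $s_{i_1}\cdots s_{i_l}$ of $w$.

To check the braid relations, let $w$ be the longest element of a finite group $\langle s_i,s_j\rangle$, $i\ne j$. If $k\ne i,j$, both reduced words of $w$ send $\psi(E_k)$ to $\psi(T_wE_k)$, by \eqref{eq:word}. If $k\in\{i,j\}$, the two words are $us_k$ and $s_{k'}u$, where $u\alpha_k=\alpha_{k'}$ and $k'\in\{i,j\}$. By \eqref{eq:word} we have $\TT_u(B_k)=B_{k'}$, so both words send $B_k$ to $\K_{k'}^{-1}B_{k'}$. Finally, each $\sigma\in\Omega$ commutes with $\psi$ and conjugates $\TT_i$ to $\TT_{\sigma i}$. Hence \eqref{eq:word} extends to $\widetilde W$.\qed

\section{Verification of the current relations}\label{sec:rel}

\subsection{Coproducts of Drinfeld generators}
We write $\equiv$ for equality in $\U^+\otimes\U^+$ modulo terms whose left factor has negative charge.

\begin{lemma}\label{lem:cop}
For $k\in e_i\N$ and $m\ge0$,
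\[
r(x_{i,k})\equiv x_{i,k}\otimes1+\sum_{l\in e_i\N}\phi_{i,k-l}\otimes x_{i,l},\qquad
r(\phi_{i,m})\equiv\sum_{s=0}^m\phi_{i,s}\otimes\phi_{i,m-s},
\]
and $(\phi_{i,m},\phi_{j,m})=G_{ij,m}$.
\end{lemma}

\begin{proof}
Let $\chi_j:\cH\to\bQ(v)$ be the algebra homomorphism with $\chi_j(\phi_{i,m})=G_{ij,m}$. It vanishes on $\cH_{m\delta}$ unless $e_j\mid m$. Let $\cH^+$ be the augmentation ideal of $\cH$. Proposition~\ref{prop:Da}(b) gives
\begin{equation}\label{eq:chi}
hx_{j,l}\in\chi_j(h)\,x_{j,l+m}+\sum_{l'\ge l}x_{j,l'}\cH^+\qquad(h\in\cH_{m\delta}).
\end{equation}
We compute coproducts by pairing them with $a\otimes b$, where $\ch|a|\ge0$. Here $a=a_>a_0a_<$ and $b=b_>b_0b_<$ are factored as in Proposition~\ref{prop:PBW}, and each factor is either $1$ or homogeneous of nonzero weight.

Suppose that $(x_{i,k},ab)\ne0$ and $b\ne1$. By Proposition~\ref{prop:PBW}, $b_<=1$. We claim that $a_>=1$. If not, expand $a_0a_<b=\sum u_>u_0u_<$. A term $a_>u_>u_0u_<$ can pair nontrivially with $x_{i,k}$ only if $u_0$ and $u_<$ are scalars and $a_>u_>$ has charge one. Then $u_>$ is a scalar too, which is impossible since $b\ne1$.

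So $a_>=1$, and $\ch|a|\ge0$ forces $a\in\cH$. Then $b_>$ has charge one, and we may take $b=x_{j,l}b_0$. By \eqref{eq:chi} and orthogonality, $b_0=1$, $j=i$, $|a|=(k-l)\delta$, and
\[
(x_{i,k},ax_{i,l})=\chi_i(a)(x_{i,k},x_{i,k})=\chi_i(a)(x_{i,l},x_{i,l}).
\]
The form is nondegenerate on $\cH_{m\delta}$. Let $p_m\in\cH_{m\delta}$ represent the restriction of $\chi_i$. We have shown that
\[
r(x_{i,k})\equiv x_{i,k}\otimes1+\sum_{l\in e_i\N,\ l\le k}p_{k-l}\otimes x_{i,l}.
\]
The term $l=0$ gives $p_k=r_i(x_{i,k})=\phi_{i,k}$. If $e_i\nmid m$, then $p_m=0=\phi_{i,m}$. This proves the first formula. It also shows that $(\phi_{i,m},h)=\chi_i(h)$ for $h\in\cH_{m\delta}$, which gives the last one.

Finally, suppose that $(\phi_{i,m},ab)\ne0$. Then $a_>=b_<=1$ by orthogonality. Since $\ch|a|\ge0$ and $\ch|ab|=0$, both $a$ and $b$ lie in $\cH$. In that case $(\phi_{i,m},ab)=\chi_i(a)\chi_i(b)$, which is the second formula.
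\end{proof}

\begin{lemma}\label{lem:H}
We have $h*y=hy$ for $h\in\cH$ and $y\in\cN_+$. Moreover, $\psi(R\otimes\cH)$ is the $R$-subalgebra generated by the $\Theta_{i,m}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cop} and the multiplicativity of $r$, all left factors of $r(h)$ have charge at most $0$, and the terms where this charge is $0$ lie in $\cH\otimes\cH$. Similarly, all right factors of $r(y)-y\otimes1$ have positive charge. So only the term $hy$ survives in \eqref{eq:star}.

For $h'\in\cH$, the right factors of $r(h')$ have charge at least $0$. Hence only terms of charge $0$ contribute to $h*h'$, and $R\otimes\cH$ is closed under $*$. By induction on height, it is generated by the $\phi_{i,m}$ under $*$.
\end{proof}

\subsection{Relations involving imaginary root vectors}

\begin{proposition}\label{prop:Theta}
The relations \eqref{R1} and \eqref{R2} hold in $\tUi$.
\end{proposition}

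\begin{proof}
Only terms of charge $0$ contribute to $\phi_{i,m}*\phi_{j,m'}$. Since $\epsilon(s\delta,\lambda)=0$, Lemma~\ref{lem:cop} gives
\[
\phi_{i,m}*\phi_{j,m'}=\sum_{s\ge0}G_{ij,s}C^s\,\phi_{i,m-s}\phi_{j,m'-s}.
\]
The right-hand side is symmetric under $(i,m)\leftrightarrow(j,m')$. This proves \eqref{R1}.

Let $l>m$. The term $x_{j,l}\otimes1$ of $r(x_{j,l})$ does not contribute to $x_{j,l}*\phi_{i,m}$, because $x_{j,l}$ has greater height than $\phi_{i,m}$. So again only terms of charge $0$ contribute. By Lemma~\ref{lem:cop}, Proposition~\ref{prop:Da}(b) and Lemma~\ref{lem:H},
\[
x_{j,l}*\phi_{i,m}=\sum_{s=0}^mG_{ij,s}C^s\,x_{j,l-s}\phi_{i,m-s}
=\sum_{s+s'\le m}G_{ij,s}C^s\,v_i^{c_{ij}}g_{ij,s'}\;\phi_{i,m-s-s'}*x_{j,l-s+s'}.
\]
Apply $\psi$, and use \eqref{eq:Bpsi} and $v_i^{c_{ij}}g_{ij}=G_{ij}^{-1}$. The result is the coefficient of $z^mw^l$ in \eqref{R2}. By \eqref{eq:shift}, applying powers of $\bt^{-1}$ gives this coefficient for every $l\in e_j\Z$.
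\end{proof}

\subsection{Quadratic and Serre relations}
By Step~1 of the proof of Theorem~\ref{thm:main}, these relations follow from \eqref{eq:Wick}, which we now prove.

\begin{proposition}\label{prop:Wick}
For $f\in\cF_+$, we have $\NO(f)=\psi(\pi(f))$ in $\tUi$.
\end{proposition}

\begin{proof}
Let $f=X_{j_1,l_1}\cdots X_{j_p,l_p}$ and $y=x_{j_1,l_1}\cdots x_{j_p,l_p}$, with all $l_a\ge0$, and let $k\in e_i\N$. Write $y_{<c}$ and $y_{>c}$ for the products of the factors of $y$ before and after the $c$-th one.

The left factors of $r(x_{i,k})-x_{i,k}\otimes1$ have charge at most $0$, while the right factors of $r(y)-y\otimes1$ have positive charge. Since $\epsilon(\alpha_i+k\delta,\alpha_i+k\delta+|y|)=d_i-(\alpha_i,|y|)$, formula \eqref{eq:star} reduces to
\[
x_{i,k}*y=x_{i,k}y+v^{d_i-(\alpha_i,|y|)}\K_iC^k\sum(x_{i,k},y_{(2)})\,y_{(1)}.
\]
In the product $r(y)=\prod_ar(x_{j_a,l_a})$, a right factor of charge one comes from exactly one index $c$, and every other index $a$ contributes $x_{j_a,l_a}\otimes1$. By Lemma~\ref{lem:cop}, the part of $r(y)$ whose right factor has weight $\alpha_i+k\delta$ is therefore
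\[
\sum_{c:\,j_c=i}v^{(\alpha_i,|y_{>c}|)}\,y_{<c}\,\phi_{i,l_c-k}\,y_{>c}\otimes x_{i,k}.
\]
Using $(x_{i,k},x_{i,k})=v_i/(v_i-v_i^{-1})$, we obtain
\[
x_{i,k}*y=x_{i,k}y+\frac{\K_iC^k}{v_i-v_i^{-1}}\sum_{c:\,j_c=i}v^{-(\alpha_i,|y_{<c}|)}\,y_{<c}\,\phi_{i,l_c-k}\,y_{>c}.
\]
Move $\phi_{i,l_c-k}$ to the left by the second identity of Proposition~\ref{prop:Da}(b). This only raises indices, so Lemma~\ref{lem:H} applies and gives
\[
x_{i,k}y=x_{i,k}*y-\frac{\K_iC^k}{v_i-v_i^{-1}}\sum_{c:\,j_c=i}\ \sum_{\mathbf s\in\N^{c-1}}\Big(\prod_{a<c}g_{ij_a,s_a}\Big)\,\phi_{i,\,l_c-k-|\mathbf s|}*y_{c,\mathbf s},
\]
where $y_{c,\mathbf s}$ is formed from $y$ as $f_{c,\mathbf s}$ is formed from $f$.

Multiply this by $(-v_i^{-1})\prod_a(-v_{j_a}^{-1})$ and apply $\psi$. The two deleted letters account for a factor $v_i^{-2}$. By \eqref{eq:rootv} and \eqref{eq:Bpsi}, the map $\psi\pi$ thus satisfies the recursion \eqref{eq:NO} on $\cF_+$. Since $\psi\pi(1)=1$, it coincides with $\NO$ on $\cF_+$.
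\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
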